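\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Highly tangent lines to smooth hypersurfaces via Gauss's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beheshti and Mukhopadhyay proved that the pointed lines with contact order at least six to a smooth hypersurface of degree $d\ge n\ge5$ in $\PP^n$ form a scheme of the expected dimension, in characteristic zero. We give a short, self-contained proof. It uses generic smoothness, linear algebra and Gauss's lemma, and it has no case analysis. The same proof works for every contact order, which answers their general question.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^n$ be a smooth hypersurface of degree $d$ over an algebraically closed field $\FF$ of characteristic zero. For $1\le k\le d+1$, let $V_k(X)$ be the scheme of pointed lines $(\ell,p)$ such that $\ell$ meets $X$ with multiplicity at least $k$ at $p$. Lines contained in $X$ have infinite multiplicity. The expected dimension of $V_k(X)$ is $2n-k-1$.

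\subsection*{Previous results}
Beheshti and Mukhopadhyay \cite[Question 1.1]{BM} ask whether $V_k(X)$ has the expected dimension whenever $d\ge n\ge k-1$. The answer is yes for $k\le4$, and for $k=5$ by Patel, Riedl, Smith and Tseng \cite{PRST}. The case $k=6$ is the main theorem of \cite{BM}. Its proof uses the Debarre--de Jong conjecture in degrees five and six \cite{B}, Segre's classification of varieties with many lines, a theorem of Landsberg, Castelnuovo's bound, and deformation and cohomology calculations on ruled surfaces.

Yu \cite{Yu} recently proved the Debarre--de Jong conjecture in all degrees. He showed that the Fano scheme of lines on $X$ has dimension at most $\max\{2n-d-3,\,n-3\}$, using the Nash modification, normalized graph closures and Schubert calculus. This settles $k=d+1$, and also $k=d$ by the cyclic cover of \cite[Lemma 4.1]{BM}. For $k=6$ and $d\ge7$, the only earlier proof we know is that of \cite{BM}. We know of no earlier complete answer for any $k\ge7$.

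\subsection*{The result}

\begin{theorem}\label{main}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d\ge2$, with $n\ge3$, and let $1\le k\le d+1$. Then
\[
\dim V_k(X)\le\max\{2n-k-1,\;n-2\}.
\]
If moreover $k\le n+1$, then $V_k(X)$ is nonempty of pure dimension $2n-k-1$.
\end{theorem}

Taking $k=6$ and $d\ge n\ge5$ gives $\dim V_6(X)=2n-7$, which is \cite[Theorem 1.2]{BM}. Taking $k$ arbitrary answers \cite[Question 1.1]{BM}, the case of plane curves being classical. Taking $k=d+1$ reproves Yu's bound quoted above. None of the earlier results is used in the proof.

\subsection*{The idea, and credit}
Suppose that a family of highly tangent lines is too large, and that it sweeps out a variety $Y$ of codimension $e$. Work with affine cones, and let $f$ be the equation of $X$. Consider the lines of the family through a fixed general point of $Y$. We show that the gradient $\nabla f(p)$ at the contact point $p$ is a linear combination of $e$ vectors that grow at most like $|p|^{d-2}$. The vector $p$ depends on more than $e$ parameters, so it can go to infinity while the $e$ coefficients stay bounded. This is impossible, because $\nabla f(p)$ grows like $|p|^{d-1}$ when $X$ is smooth.

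The plan of bounding, from both sides, the degree of the Gauss map of $Y$ along a line is Yu's \cite{Yu}, for $Y\subset X$. The inequality $c\le m$ in Step 2 below corresponds to his Proposition 2.1, and Step 1 is a counterpart of his determinant comparison. The principle that a smooth hypersurface is rarely tangent to a variety with equations of lower degree appears in Beheshti--Riedl \cite[Lemma 2.1]{BR}. The exclusion of $e=0$ corresponds to \cite[Theorem 2.8]{PRST}.

Two things are new. First, a degree count shows that finite contact already forces $\nabla f(p)$ to annihilate the limiting tangent space of $Y$, even if $Y$ is singular at $p$ and is not contained in $X$. Second, Gauss's lemma for a single absolute value replaces the birational modifications and intersection theory of \cite{Yu}, and the classification and cohomology of \cite{BM}.

\section{The dimension bound}

Put $N=n+1$ and let $f$ be a form defining $X$. By smoothness, Euler's identity and the Nullstellensatz,
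\begin{equation}\label{smooth}
\nabla f(p)\ne0\quad\text{for every nonzero vector $p$ over every extension field of $\FF$.}
\end{equation}
We write $\deg$ for the degree in a variable $t$, with $\deg0=-\infty$. Define
\[
Z_k=\{(x,p)\in\FF^N\times\FF^N:\ \deg f(x+tp)\le d-k\}.
\]
We have $f(x+tp)=t^df(p+t^{-1}x)$. So a linearly independent pair $(x,p)$ lies in $Z_k$ exactly when the line it spans meets $X$ with multiplicity at least $k$ at $[p]$.

\begin{proposition}\label{affine}
For $1\le k\le d+1$ we have $\dim Z_k\le\max\{2N-k,\,N\}$.
\end{proposition}

All absolute values below are non-archimedean and trivial on $\FF$. The absolute value, or norm, of a vector is the maximum over its coordinates. We use two textbook facts.

\begin{itemize}
\item[(A)] \emph{Gauss's lemma. If $|\cdot|$ is an absolute value on a field $K$ and $\rho>0$, then the norm $\|\sum u_it^i\|=\max_i|u_i|\rho^i$ on $K[t]$ is multiplicative.}

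Indeed, let $i$ and $j$ be the least indices at which two nonzero polynomials attain their norms. In the sum giving the coefficient of $t^{i+j}$ in the product, the $(i,j)$ term is strictly larger than all the others.

\item[(B)] \emph{If $K/L$ is a finitely generated field extension and $y\in K$ is transcendental over $L$, then $K$ has an absolute value that is trivial on $L$ and has $|y|>1$.}

Indeed, extend $y$ to a transcendence basis $y_1,\dots,y_l$. Give a nonzero polynomial of total degree $\delta$ in the $y_i$ the value $2^\delta$. This defines an absolute value on $L(y_1,\dots,y_l)$, and absolute values extend to finite extensions \cite[Chapter XII]{Lang}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{affine}]
Suppose that $Z$ is an irreducible component of $Z_k$, with its reduced structure, such that $\dim Z>N$ and $\dim Z>2N-k$. Let $Y\subset\FF^N$ be the closure of the image of $Z$ under $(x,p)\mapsto x$. Put
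\[
r=\dim Y,\qquad e=N-r,\qquad s=\dim Z-r,\qquad m=r-s.
\]
The two assumptions on $\dim Z$ say that
\begin{equation}\label{excess}
s>e\qquad\text{and}\qquad m\le k-1-2e.
\end{equation}
The additive group acts on $Z_k$ by $(x,p)\mapsto(x+tp,p)$. Being connected, it preserves $Z$. Hence
\begin{equation}\label{lines}
x+tp\in Y\qquad\text{for all $(x,p)\in Z$ and $t\in\FF$.}
\end{equation}

By generic smoothness, a dense open subset $Z^\circ\subset Z$ maps smoothly to the smooth locus of $Y$. From now on, fix a closed point $x$ in the image, and an irreducible component $C\subset\FF^N$ of the fibre of $Z^\circ$ over $x$. Let $K$ be the function field of $C$, and let $p=(p_1,\dots,p_N)\in K^N$ be its generic point. Then $K=\FF(p_1,\dots,p_N)$ has transcendence degree $s>0$ over $\FF$. In particular $p\ne0$.

\medskip
\noindent\textbf{Step 1: the tangent space of $Y$ along the line $x+tp$.}
Choose $e$ polynomials that vanish on $Y$ and have independent differentials at $x$. Let $J$ be their $e\times N$ Jacobian matrix. Its maximal minors, with the usual signs, form a polynomial map $G:\FF^N\to\bigwedge^r\FF^N$. (If $e=0$, the only minor is $1$.) Wherever $J$ has rank $e$, the vector $G$ is a nonzero Pl\"ucker vector of $\ker J$.

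Since $G(x)\ne0$, we can remove the greatest common divisor of the coordinates of $G(x+tp)$ and write
\[
G(x+tp)=h(t)\,\omega(t),\qquad h\in K[t],\quad h(0)=1,
\]
where $\omega\in\bigwedge^rK[t]^N$ has coordinates with no common factor. Let $c=\deg\omega$, and let $w\in\bigwedge^rK^N$ be the leading coefficient of $\omega$. Geometrically, $w$ represents the limit of the tangent space of $Y$ at $x+tp$ as $t\to\infty$. We claim that
\begin{equation}\label{growth}
|w|\le|p|^c\qquad\text{for every absolute value on $K$.}
\end{equation}
Apply (A) with $\rho=1/|p|$. Each coordinate of $x+tp$ has norm at most $1$, and $G$ has coefficients in $\FF$, so $\|G(x+tp)\|\le1$. Also $\|h\|\ge|h(0)|=1$. Therefore $\|\omega\|\le1$, which gives \eqref{growth}.

\medskip
\noindent\textbf{Step 2: two degree bounds.}
Let $T\subset K^N\times K^N$ be the tangent space of $Z$ at the $K$-point $(x,p)$. By the choice of $Z^\circ$, it has dimension $r+s$, and the first projection maps it onto $T_xY\otimes K=\ker J(x)$. Differentiating \eqref{lines} and the equations of $Z_k$ gives, for every $(a,b)\in T$,
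\begin{equation}\label{diff}
J(x+tp)\,(a+tb)=0,\qquad \deg\bigl(\nabla f(x+tp)\cdot(a+tb)\bigr)\le d-k.
\end{equation}

Let $(0,v_1),\dots,(0,v_s)$ be a basis of the kernel of the first projection on $T$. By \eqref{diff}, $J(x+tp)v_i=0$. Setting $t=0$ shows that $v_i\in\ker J(x)$. Extend $v_1,\dots,v_s$ to a basis of $\ker J(x)$ by vectors $a_1,\dots,a_m$. Lift these to $(a_j,b_j)\in T$, and put $v_{s+j}=a_j+tb_j$.

The vectors $v_1,\dots,v_r$ lie in $\ker J(x+tp)$ and are independent at $t=0$. So they form a basis of this kernel over $K(t)$. Since the coordinates of $\omega$ have no common factor,
\[
v_1\wedge\dots\wedge v_r=q\,\omega\qquad\text{for some nonzero $q\in K[t]$.}
\]
The first $s$ factors on the left are constant in $t$, and the other $m$ have degree at most one. Hence
\begin{equation}\label{cm}
c\le m.
\end{equation}

Write $\iota_\xi$ for contraction with a covector $\xi$. Then
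\[
q\,\iota_{\nabla f(x+tp)}\,\omega=\sum_{i=1}^r(-1)^{i-1}\bigl(\nabla f(x+tp)\cdot v_i\bigr)\;v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_r .
\]
By \eqref{diff}, a term with $i\le s$ has degree at most $(d-k-1)+m$, and a term with $i>s$ has degree at most $(d-k)+(m-1)$. Since $m\le k-1$ by \eqref{excess}, we get
\begin{equation}\label{contr}
\deg\bigl(\iota_{\nabla f(x+tp)}\,\omega\bigr)\le d-2.
\end{equation}

\medskip
\noindent\textbf{Step 3: the gradient at $p$.}
Put $\xi=\nabla f(p)$. This is the coefficient of $t^{d-1}$ in $\nabla f(x+tp)$. So the coefficient of $t^{d-1+c}$ in $\iota_{\nabla f(x+tp)}\,\omega$ is $\iota_\xi w$, and \eqref{contr} gives
\[
\iota_\xi w=0.
\]
The coordinates $w_I$ of $w$ are indexed by the $r$-element subsets $I\subset\{1,\dots,N\}$. Fix $I$ with $w_I\ne0$, and put $\lambda_j=\xi_j/w_I$ for the $e$ indices $j\notin I$. Then
\begin{equation}\label{cramer}
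\xi_j=\lambda_jw_I\quad(j\notin I),\qquad\qquad
\xi_i=\sum_{j\notin I}\pm\lambda_j\,w_{(I\setminus\{i\})\cup\{j\}}\quad(i\in I).
\end{equation}
The second formula is the coordinate of $\iota_\xi w=0$ indexed by $I\setminus\{i\}$, divided by $w_I$.

By \eqref{smooth} we have $\xi\ne0$, so \eqref{cramer} forces $e\ge1$. Now \eqref{cm} and \eqref{excess} give
\begin{equation}\label{small}
c\le m\le k-3\le d-2.
\end{equation}

\medskip
\noindent\textbf{Step 4: sending $p$ to infinity.}
The field $L=\FF(\lambda_j:j\notin I)\subset K$ has transcendence degree at most $e<s$ over $\FF$. So some coordinate of $p$ is transcendental over $L$. By (B), there is an absolute value on $K$ with
\[
|p|>1\qquad\text{and}\qquad|\lambda_j|\le1\ \text{ for all $j\notin I$.}
\]
Choose $i$ with $|p_i|=|p|$. The vector $p/p_i$ has coordinates in the valuation ring, and its reduction over the residue field is nonzero. By \eqref{smooth}, the reduction of $\nabla f(p/p_i)$ is also nonzero. Thus $|\nabla f(p/p_i)|=1$, and by homogeneity $|\xi|=|p|^{d-1}$.

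Using \eqref{cramer}, \eqref{growth} and \eqref{small} in turn, we obtain
\[
|p|^{d-1}=|\xi|\le|w|\le|p|^c\le|p|^{d-2}.
\]
This contradicts $|p|>1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The linearly independent pairs in $Z_k$ map onto $V_k(X)$ with three-dimensional fibres. So Proposition \ref{affine} gives
\[
\dim V_k(X)\le\dim Z_k-3\le\max\{2n-k-1,\;n-2\}.
\]

Now let $k\le n+1$, so that this maximum is $2n-k-1$. It remains to prove nonemptiness and the lower bound, which follow from the usual incidence argument. Let $P$ be the projective space of all hypersurfaces of degree $d$ in $\PP^n$, and let $\mathcal V\to P$ be the family whose fibres are the schemes $V_k$. Pointed lines form an irreducible projective variety of dimension $2n-1$, and contact of order at least $k$ with a given pointed line imposes $k$ independent linear conditions on $P$. Hence $\mathcal V$ is irreducible and projective, of dimension $\dim P+2n-k-1$.

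The Fermat hypersurface is smooth and contains the line
\[
\{(a:\zeta a:b:\zeta b:0:\dots:0)\},\qquad \zeta^d=-1.
\]
Its fibre is therefore nonempty, and has dimension at most $2n-k-1$ by the bound just proved. By the theorem on fibre dimensions, $\mathcal V\to P$ is dominant, hence surjective, and every component of every fibre has dimension at least $2n-k-1$. \qed

\section{Two complements}

The bound in Theorem \ref{main} is sharp also when $k>n+1$. The hyperplane $x_1=\zeta x_0$ cuts the Fermat hypersurface in a cone with vertex $(1:\zeta:0:\dots:0)$. The lines in this hyperplane through the vertex, marked at the vertex, form an $(n-2)$-dimensional family in $V_d$. The pointed rulings of the cone form an $(n-2)$-dimensional family in $V_{d+1}$.

In \cite{BM}, the case $k=6$ is used to bound the number of planes in a smooth hypersurface in $\PP^5$ by $O(d^3)$. Proposition \ref{affine} gives the analogous order of growth in every odd-dimensional projective space.

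\begin{corollary}
Let $a\ge1$, and let $X\subset\PP^{2a+1}$ be a smooth hypersurface of degree $d\ge2a+1$. The number of $a$-planes in $X$ is at most the coefficient of $u^{a+1}$ in $\prod_{j=0}^{2a+1}\bigl(j+(d-j)u\bigr)$. For fixed $a$, this is $O(d^{a+1})$.
\end{corollary}

\begin{proof}
Take $k=N=2a+2$. The equations of $Z_k$ have bidegrees $(j,d-j)$ for $0\le j\le2a+1$. By Proposition \ref{affine}, they define a complete intersection of dimension $2a$ in $\PP^{2a+1}\times\PP^{2a+1}$. Let $H_1,H_2$ be the two hyperplane classes. The degree of this complete intersection against $H_1^aH_2^a$ is the stated coefficient. Every component contributes a nonnegative amount. For each $a$-plane $\Lambda\subset X$, the product $\Lambda\times\Lambda$ is a component and contributes at least $1$.
\end{proof}

This order of growth is optimal, since the Fermat hypersurface contains $(2a+1)(2a-1)\cdots3\cdot1\cdot d^{a+1}$ such planes. See Starr \cite{Starr}, who asks for the maximal number.

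\end{document}
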